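\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mse}{\mathsf{MSE}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}

\title{Total variation denoising without logarithmic loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an oracle inequality for the 2D total variation denoiser that holds for every regularization parameter and whose remainder is optimal up to an absolute constant. It replaces the logarithmic factor in the inequality of H\"utter and Rigollet by a weight that stays bounded on edges of small slope. As a consequence, the denoiser attains the minimax rates over H\"older and first-order Sobolev classes with no logarithmic loss, also under data-driven tuning. This requires a parameter below the level at which the penalty dominates the noise. The proof determines, up to constants, the effective tension of a level line in Gaussian noise at every scale below the correlation length.
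\end{abstract}

\section{Introduction}

Total variation (TV) denoising \cite{ROF92} is minimax optimal up to logarithmic factors for several classes of images, by the oracle inequality of H\"utter and Rigollet \cite{HR16}. We show that for smooth images these factors can be removed altogether. We work in the Gaussian model
\[
y=\theta^*+\eps,\qquad \eps\sim\mathcal N(0,\sigma^2I_n),
\]
where $\theta^*\in\R^n$ is unknown and $\sigma$ is known, and we write $\mse(\hat\theta)=\frac1n\|\hat\theta-\theta^*\|^2$.

Let $D\in\{-1,0,1\}^{m\times n}$ be the incidence matrix of a connected graph with $n$ vertices and $m$ edges. For $\lambda\ge0$, the TV denoiser is
\begin{equation}\label{eq:est}
\hat\theta_\lambda=\argmin_{\theta\in\R^n}\ \tfrac12\|\theta-y\|^2+\sigma\lambda\|D\theta\|_1 .
\end{equation}
The parameter used in \cite{HR16} is $2\sigma\lambda/n$. Our main case is the $N\times N$ grid, with $N\ge2$ and $n=N^2$.

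On the grid, \cite{HR16} takes $\lambda\asymp\log n$ and obtains the rate $(\log^2n/n)^{\alpha/(\alpha+1)}$ for $\alpha$-H\"older images. The minimax rate is $n^{-\alpha/(\alpha+1)}$. Some loss looks unavoidable: a polynomial rate needs $\lambda\gtrsim\log^{3/4}n$ even when $\theta^*=0$, and the bias of \eqref{eq:est} on noiseless data grows with $\lambda$. We show that the noise can cancel this extra bias. The level lines of the estimator gain by following the noise at small scales. For the right $\lambda$, this gain offsets all but a bounded part of their cost per unit length.

Our main result, Theorem~\ref{thm:main}, associates a length $\xi$ with each $\lambda$. For $\sigma=1$, it bounds the squared estimation error relative to an oracle $\bar\theta$ by a constant times
\[
1+\frac n{\xi^2}+\sum_e|(D\bar\theta)_e|\,\log^{3/4}\!\big(\mathrm e+\xi^2|(D\bar\theta)_e|\big),
\]
where each summand may also be capped at $\log^{3/2}(\mathrm e+\xi)$. Edges of slope at most $\xi^{-2}$ carry no logarithm. Theorem~\ref{thm:opt} gives a matching lower bound for every $\lambda$. In Section~\ref{sec:app} we deduce the exact order of the H\"older risk for every $\lambda$, and minimax rates for H\"older, Sobolev and piecewise H\"older images.

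\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $\|x\|_0$ for the number of nonzero entries of $x$, and $x_T$ for $x$ with its entries outside $T$ set to zero. The symbols $\vee$, $\wedge$ and $a^+$ denote maximum, minimum and positive part. A number is \emph{dyadic} if it belongs to $\{1,2,4,\dots\}$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, are absolute unless a subscript indicates a dependence on a parameter. Throughout,
\[
\ell(t)=\log^{3/4}(\mathrm e+t),\qquad t\ge0 .
\]
Note that $\ell\ge1$ and $\ell(st)\le\ell(s)+\ell(t)$.

\subsection{Previous work}

The inequality that we improve is \cite[Theorem 2]{HR16}, in its principal case \cite[Corollary 5]{HR16}. Sadhanala, Wang and Tibshirani \cite{SWT16} proved minimax lower bounds over TV and Sobolev balls. In two dimensions these match the known upper bounds for the TV denoiser only up to logarithms. Chatterjee and Goswami \cite{CG21} and Zhang \cite{Zha26} obtained faster rates for images that are constant on a few rectangles, again up to logarithms.

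The smallest $\lambda$ at which the penalty dominates the noise on the whole grid is of order $\log^{3/4}n$. This follows from the estimate of Ding and Wirth \cite{DW23} for the random field Ising model, which goes back to Leighton and Shor \cite{LS89}. Zhang \cite{Zha26} applies this estimate to TV denoising. Inserting it into the proof of \cite{HR16} replaces $\log n$ by $\log^{3/4}n$ and gives the H\"older rate $(\log^{3/2}n/n)^{\alpha/(\alpha+1)}$. We regard this as the benchmark. Proposition~\ref{prp:holder} shows that it cannot be beaten as long as the penalty dominates the noise.

The idea that a random field lowers the tension of an interface scale by scale is old in physics \cite{Bin83}. It underlies \cite{LS89,DW23} and the leading-order asymptotics of \cite{OPW25,COP26}. Leading-order information does not suffice here, because we need the remaining tension to be $O(1)$ while $\lambda\to\infty$.

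We borrow several other ideas. Sardy and Monajemi \cite{SM16} tune the denoiser by a quantile of the statistic $\Lambda_N$ defined below; we use the same statistic on a smaller block. Bounding the risk by a distance to a scaled subdifferential is due to Oymak and Hassibi \cite{OH16}, and the concentration of the error was noted in \cite{BT16}. Lemma~\ref{lem:glue} uses concentration and reflection in the manner of first-passage percolation \cite{Ale93,Kes93}.

\section{Sharp oracle inequality}

We begin with an inequality for an arbitrary graph and an arbitrary $\lambda$. Let $K=\{D^\top z:\|z\|_\infty\le\sigma\lambda\}$ and let $\Pi_K$ be the projection onto $K$. By Moreau's decomposition, $\hat\theta_\lambda=y-\Pi_Ky$. In particular, $\|\hat\theta_\lambda\|=\dist(y,K)$, and $\hat\theta_\lambda$ is a $1$-Lipschitz function of $y$.

\begin{definition}[Null risk, compatibility factor]
The \emph{null risk} is $\Delta_\lambda^2=\sigma^{-2}\,\E\dist^2(\eps,K)$. As in \cite{HR16}, the \emph{compatibility factor} of a set $T$ of edges is $\kappa_T=\inf_\theta\sqrt{|T|}\,\|\theta\|/\|(D\theta)_T\|_1$, with $\kappa_\emptyset=1$.
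\end{definition}

Thus $\sigma^2\Delta_\lambda^2$ is the risk at $\theta^*=0$. We compare $\hat\theta_\lambda$ with an oracle perturbed by a \emph{corrector} $h$, which may depend on the noise.

\begin{theorem}[Oracle inequality with a corrector]\label{thm:gen}
Fix $\lambda\ge0$, a set $T$ of edges and $\bar\theta\in\R^n$. Let $h=h(\eps)\in\R^n$ satisfy $\E\|h\|^2\le\eta^2$, and put $U=\sigma(\Delta_\lambda+2\lambda\sqrt{|T|}/\kappa_T)$. Then
\[
\E\|\hat\theta_\lambda-\theta^*\|^2\le\big(\|\bar\theta-\theta^*\|+\eta\big)^2+U^2+2U\eta
+2\,\E\Big[\sigma\lambda\big\|\big(D(\bar\theta+h)\big)_{T^c}\big\|_1-\ip\eps h\Big].
\]
\end{theorem}

The proof is in Subsection~\ref{pf:gen}. Taking $h=0$ gives the sharp inequality
\begin{equation}\label{eq:h0}
\E\|\hat\theta_\lambda-\theta^*\|^2\le\|\bar\theta-\theta^*\|^2+2\sigma\lambda\|(D\bar\theta)_{T^c}\|_1+U^2 ,
\end{equation}
a version of \cite[Theorem 2]{HR16} in expectation that is valid for every $\lambda$. The improvement comes from the term $-\ip\eps h$, which can cancel most of the penalty.

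\section{Total variation regularization on the grid}

From now on the graph is the two-dimensional grid.

\subsection{The optimal oracle inequality}

\begin{definition}[Fusion threshold, fusion length]
Let $g$ be a standard Gaussian vector on the $k\times k$ grid, with average $\bar g$. Put $\Lambda_1=0$ and, for $k\ge2$,
\[
\Lambda_k=\max_{w\ \mathrm{nonconstant}}\frac{\ip{g-\bar g}{w}}{\|Dw\|_1},
\]
where $D$ is the incidence matrix of that grid. The \emph{fusion threshold} $\lambda_k$ is the median of $\Lambda_k$. The \emph{fusion length} $\xi=\xi(\lambda)$ is the largest dyadic $r$ with $\lambda_r\le\lambda$.
\end{definition}

The variable $\Lambda_k$ is the smallest parameter at which the denoiser maps pure noise to a constant. It is the value of a linear program, so $\lambda_k$ can be found by simulation. We check in Subsection~\ref{pf:tools} that
\begin{equation}\label{eq:xi}
1+\lambda\asymp\ell(\xi(\lambda)),\qquad\text{and}\qquad \xi(\lambda_r)=r\quad\text{for dyadic }r .
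\end{equation}
Define
\[
\psi_\xi(x)=\big(x\,\ell(\xi^2x)\big)\wedge\ell(\xi)^2,\qquad
\Psi_\xi(\theta)=\sum_e\psi_\xi\big(|(D\theta)_e|/\sigma\big).
\]

\begin{theorem}[Oracle inequality for 2D TV denoising]\label{thm:main}
Let $\lambda\ge0$ and $\xi=\xi(\lambda)$. For every $\theta^*\in\R^n$,
\begin{equation}\label{eq:main}
\big(\E\|\hat\theta_\lambda-\theta^*\|^2\big)^{1/2}\le\inf_{\bar\theta\in\R^n}\Big\{\|\bar\theta-\theta^*\|+C\sigma\Big(1+\frac n{\xi^2}+\Psi_\xi(\bar\theta)\Big)^{1/2}\Big\}.
\end{equation}
Moreover, for $\delta\in(0,1)$, with probability at least $1-\delta$ the error $\|\hat\theta_\lambda-\theta^*\|$ is at most the right-hand side plus $\sigma\sqrt{2\log(1/\delta)}$.
\end{theorem}

The choice $\xi\asymp N$ and the crude bound $\psi_\xi(x)\lesssim x\ell(\xi)\wedge\ell(\xi)^2$ give the $\ell_1$ and $\ell_0$ rates of \cite{HR16} with the benchmark factors $\log^{3/4}n$ and $\log^{3/2}n$. The new feature is that $\psi_\xi(x)\asymp x$ for $x\le\xi^{-2}$, although $\lambda$ is unbounded.

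The leading constant in \eqref{eq:main} is one for the norm. For the squared norm this gives the leading constant $1+\eta$ and a remainder multiplied by $1+1/\eta$, for any $\eta>0$. We obtain the constant one for the squared norm only in \eqref{eq:h0}.

The next result shows that neither $\psi_\xi$ nor $n/\xi^2$ can be improved, for any $\lambda$. Let $\Theta(a,s)=\{\theta:\|D\theta\|_\infty\le\sigma a,\ \|D\theta\|_0\le s\}$.

\begin{theorem}[Optimality]\label{thm:opt}
For all $\lambda\ge0$, $a>0$ and $32\le s\le m$,
\[
\sup_{\theta^*\in\Theta(a,s)}\E\|\hat\theta_\lambda-\theta^*\|^2\asymp\sigma^2\Big(1+\frac n{\xi^2}+\big(s\,\psi_\xi(a)\wedge s^2a^2\big)\Big).
\]
\end{theorem}

The two terms in the minimum come from \eqref{eq:main} with $\bar\theta=\theta^*$ and with $\bar\theta$ constant. The proof is in Subsection~\ref{pf:opt}.

\subsection{The tension of a level line}\label{sec:tension}

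In this subsection $\sigma=1$. We identify the vertices of the grid with the unit squares, or \emph{pixels}, of $\Omega=[0,N]^2$. We extend $\eps$ to independent standard Gaussian variables on all pixels of the plane.

A \emph{chain} $S$ is a finite real linear combination of oriented unit segments of $\Z^2$, where reversing a segment changes its sign. We write $|S|$ for its $\ell_1$ norm. Oriented lattice paths are chains. For a finitely supported function $w$ on pixels, $\partial w$ is the sum over pixels $p$ of $w_p$ times the counterclockwise boundary of $p$. Put
\[
H(S,w)=\lambda|S+\partial w|-\ip\eps w .
\]
This is the penalty paid by the deformed chain $S+\partial w$, minus the noise collected by the deformation.

\begin{definition}[Tension]
Let $r$ be dyadic, let $Q$ be an $r\times r$ lattice square, and let $S$ be one of its sides, with either orientation. Put
\[
F(S,Q)=\min\{H(S,w):\ w\text{ supported in }Q,\ \|w\|\le r\},
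\]
and let $w(S,Q)$ be the minimizer of least norm. The \emph{tension} at scale $r$ is $\tau_r=\E F(S,Q)/r$.
\end{definition}

By the lattice symmetries and the symmetry $\eps\mapsto-\eps$, the law of $F(S,Q)$ depends only on $r$ and $\lambda$. The choice $w=0$ gives $\tau_r\le\lambda$, and placing two squares side by side gives $\tau_{2r}\le\tau_r$. The following estimate is the core of the paper.

\begin{proposition}\label{prp:tension}
For every $\lambda\ge0$ and every dyadic $r\le\xi$,
\[
c\,\ell(\xi/r)-C\le\tau_r\le C\,\ell(\xi/r).
\]
\end{proposition}

In particular, $\tau_\xi$ is bounded uniformly in $\lambda$. The proof occupies Subsections~\ref{pf:lower}--\ref{pf:upper}. It leads to the two inputs needed in Theorem~\ref{thm:gen}, which are proved in Subsections~\ref{pf:null} and~\ref{pf:corr}.

\begin{proposition}\label{prp:null}
For every $\lambda\ge0$, $\Delta_\lambda^2\asymp1+n/\xi^2$. If $\lambda\ge\lambda_N$, then $\xi\gtrsim N$.
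\end{proposition}

\begin{proposition}\label{prp:corr}
Let $\bar\theta\in\R^n$ and $T=\{e:|(D\bar\theta)_e|>\ell(\xi)\}$. There is $h=h(\eps)\in\R^n$ such that
\[
\|h\|^2\lesssim\Psi_\xi(\bar\theta),\qquad
\E\Big[\lambda\big\|\big(D(\bar\theta+h)\big)_{T^c}\big\|_1-\ip\eps h\Big]\le C\big(1+\Psi_\xi(\bar\theta)\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling we may take $\sigma=1$. Apply Theorem~\ref{thm:gen} with $T$ and $h$ from Proposition~\ref{prp:corr}. Each edge of $T$ contributes $\ell(\xi)^2\gtrsim\lambda^2$ to $\Psi_\xi(\bar\theta)$. Also $\kappa_T\ge1/4$, since $\|D\theta\|\le4\|\theta\|$. By Proposition~\ref{prp:null}, $U^2\lesssim1+n/\xi^2+\Psi_\xi(\bar\theta)$, and \eqref{eq:main} follows. The last assertion is Gaussian concentration for the $1$-Lipschitz function $\eps\mapsto\|\hat\theta_\lambda-\theta^*\|$.
\end{proof}

\section{Applications to nonparametric regression}\label{sec:app}

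\subsection{H\"older functions}

For $\alpha\in(0,1]$ and $L>0$, let $\mathcal H(\alpha,L)$ be the set of $\theta\in\R^n$ such that, for all vertices $i,j$,
\begin{equation}\label{eq:holder}
|\theta_i-\theta_j|\le LN^{-\alpha}\|i-j\|_\infty^\alpha .
\end{equation}
These are the samples of H\"older functions on the unit square. The classical bandwidth, in pixels, is $\xi_*=(\sigma N^\alpha/L)^{1/(\alpha+1)}$.

\begin{proposition}\label{prp:holder}
Suppose $1\le\xi_*\le N$. For every $\lambda\ge0$,
\[
\sup_{\theta^*\in\mathcal H(\alpha,L)}\E\,\mse(\hat\theta_\lambda)\asymp\frac{\sigma^2}{\xi^2}+\Big(\frac{\sigma^2}{\xi_*^2}\,\ell(\xi/\xi_*)^{\frac{2\alpha}{\alpha+1}}\Big)\wedge L^2 .
\]
In particular, if $r$ is dyadic and $r\asymp\xi_*$, then
\[
\sup_{\theta^*\in\mathcal H(\alpha,L)}\E\,\mse(\hat\theta_{\lambda_r})\asymp\big(L^2\sigma^{2\alpha}\big)^{\frac1{\alpha+1}}\,n^{-\frac\alpha{\alpha+1}} .
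\]
\end{proposition}

The proof is in Subsection~\ref{pf:app}. Fix $\alpha,L,\sigma$ and let $n\to\infty$. The last display is the minimax rate \cite{Sto82}, and the proposition shows that it is attained if and only if $\xi(\lambda)\asymp\xi_*$. If instead $\lambda\ge\lambda_N$, then $\xi\gtrsim N$ and $\ell(\xi/\xi_*)\asymp\lambda$, so the risk is of order $(\lambda^2/n)^{\alpha/(\alpha+1)}\wedge1$. Thus the logarithm in \cite{HR16} is exact for the tuning used there.

\subsection{Sobolev and piecewise H\"older functions}

\begin{proposition}\label{prp:other}
Let $r$ be dyadic.
\begin{enumerate}
\item[(i)] Let $1<p<\infty$ and $\sigma/n\le a\le\sigma$. If $\frac1n\|D\theta^*\|_p^p\le a^p$ and $r^2\asymp\sigma/a$, then $\E\,\mse(\hat\theta_{\lambda_r})\le C_p\,\sigma a$.
\item[(ii)] Suppose that, after deleting at most $\beta N$ edges, $\theta^*$ satisfies \eqref{eq:holder} within each connected component. If $1\le\xi_*\le N$ and $r\asymp\xi_*$, then
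\[
\E\,\mse(\hat\theta_{\lambda_r})\lesssim\big(L^2\sigma^{2\alpha}\big)^{\frac1{\alpha+1}}n^{-\frac\alpha{\alpha+1}}+\frac{\sigma^2\beta\log^{3/2}n}{\sqrt n}.
\]
\end{enumerate}
\end{proposition}

The proof is in Subsection~\ref{pf:app}. For $p=2$, part (i) matches the minimax lower bound of \cite{SWT16}. Under the canonical scaling $a\asymp1/N$ it gives the minimax rate $n^{-1/2}$ for every $p>1$. In part (ii) the jumps may have any size, and the minimax term dominates whenever $\alpha<1$.

For bi-isotonic matrices, the remaining example in \cite{HR16}, the variation may be concentrated on steep edges. Theorem~\ref{thm:main} then leaves a factor $\log^{3/4}n$, and we do not determine whether it is needed for that class.

\subsection{Adaptation}

The tuning in \cite{HR16} does not depend on the smoothness. By Proposition~\ref{prp:holder}, no deterministic tuning is rate optimal for two values of $\alpha$. Lepski's method \cite{Lep90} restores adaptivity. For dyadic $r\le N$ put $v_r=\sigma\big(C_0N/r+\sqrt{2\log(1/\delta)}\big)$, where $C_0$ is a large absolute constant. Let $\hat r$ be the largest dyadic $r\le N$ such that $\|\hat\theta_{\lambda_r}-\hat\theta_{\lambda_t}\|\le4v_t$ for all dyadic $t\le r$.

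\begin{proposition}
With probability at least $1-\delta$,
\[
\|\hat\theta_{\lambda_{\hat r}}-\theta^*\|^2\lesssim\min_{\substack{r\le N\\ r\ \mathrm{dyadic}}}\ \inf_{\bar\theta\in\R^n}\Big\{\|\bar\theta-\theta^*\|^2+\sigma^2\Psi_r(\bar\theta)+\frac{\sigma^2n}{r^2}\Big\}+\sigma^2\log(1/\delta).
\]
\end{proposition}

\begin{proof}
Let $A_r=\inf_{\bar\theta}\{\|\bar\theta-\theta^*\|+C\sigma\Psi_r(\bar\theta)^{1/2}\}$, with $C$ from \eqref{eq:main}. This quantity is nondecreasing in $r$. Apply Theorem~\ref{thm:main} at level $\delta r/(2N)$ for each $r$. With probability at least $1-\delta$, we get $\|\hat\theta_{\lambda_r}-\theta^*\|\le A_r+v_r$ for all dyadic $r\le N$.

Since $\psi_1\lesssim1$, we have $A_1\le v_1$. Let $t$ be the largest dyadic $r\le N$ with $A_r\le v_r$. On the above event, $\hat r\ge t$, and hence $\|\hat\theta_{\lambda_{\hat r}}-\theta^*\|\le6v_t$. If $r\le t$, then $v_t\le v_r$. If $r>t$, then $v_t\le2v_{2t}\le2A_{2t}\le2A_r$.
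\end{proof}

This single estimator therefore attains, with high probability, the optimal rate of Proposition~\ref{prp:holder} and the rates of Proposition~\ref{prp:other}, without knowledge of the class.

\appendix

\section{Proofs}

By scaling, we take $\sigma=1$ throughout.

\subsection{Proof of the oracle inequality with a corrector}\label{pf:gen}

We prove Theorem~\ref{thm:gen}. Write $\eps=u+D^\top z$, where $z$ is the vector of least Euclidean norm with $\|z\|_\infty\le\lambda$ and $D^\top z=\Pi_K\eps$. Then $\E\|u\|^2=\Delta_\lambda^2$. Since $z$ is an odd function of $\eps$, we have $\E z=0$.

Put $\tilde\theta=\bar\theta+h$ and $v=\hat\theta_\lambda-\tilde\theta$. Strong convexity of \eqref{eq:est} gives
\[
\|\hat\theta_\lambda-\theta^*\|^2+\|v\|^2\le\|\tilde\theta-\theta^*\|^2+2\ip uv+2\sum_e\Big[z_e(Dv)_e+\lambda|(D\tilde\theta)_e|-\lambda|(D\hat\theta_\lambda)_e|\Big].
\]
We bound the bracket by $2\lambda|(Dv)_e|$ for $e\in T$, and by $\lambda|(D\tilde\theta)_e|-z_e(D\tilde\theta)_e$ for $e\notin T$. Let $W=\|u\|+2\lambda\sqrt{|T|}/\kappa_T$. Using $2W\|v\|\le W^2+\|v\|^2$, we obtain
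\[
\|\hat\theta_\lambda-\theta^*\|^2\le\|\tilde\theta-\theta^*\|^2+W^2+2\lambda\|(D\tilde\theta)_{T^c}\|_1-2\ip{z_{T^c}}{D\bar\theta}-2\ip{z_{T^c}}{Dh}.
\]
The term containing $D\bar\theta$ has mean zero. For the last term,
\[
\ip{z_{T^c}}{Dh}=\ip\eps h-\ip uh-\ip{z_T}{Dh}\ge\ip\eps h-W\|h\| .
\]
Take expectations, and use $\E W^2\le U^2$ with the Cauchy--Schwarz inequality. \qed

\subsection{Gaussian and planar tools}\label{pf:tools}

\paragraph{Gaussian facts.}
An $a$-Lipschitz function of $\eps$ exceeds its mean, or its median, by more than $t$ with probability at most $\exp(-t^2/2a^2)$ \cite{BLM13}. Hence its mean and median differ by at most $Ca$. The largest deviation from the mean among $k$ such functions has expectation at most $Ca\sqrt{\log(\mathrm ek)}$.

Let $\bar\eps$ be the average of $\eps$ over a finite set $Q$ of pixels. It is independent of $\eps-\bar\eps$ on $Q$, so Anderson's inequality \cite{And55} gives
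\begin{equation}\label{eq:and}
\p(\eps-\bar\eps\in\mathcal C)\ge\p(\eps\in\mathcal C)\qquad\text{for every symmetric convex }\mathcal C\subset\R^Q .
\end{equation}

Write $f(A)=\sum_{p\in A}f_p$. Let $\Gamma_k$ be the maximum of $|\eps(A)|/|\partial\1_A|$ over nonempty sets $A$ of pixels in $[0,k]^2$. We use the estimate
\begin{equation}\label{eq:dw}
\E\Gamma_k\asymp\ell(k),\qquad k\ge1 .
\end{equation}
The lower bound is \cite[Theorem 1.6]{DW23}. The upper bound is \cite[Proposition 2.2]{DW23}, extended there to connected sets. It extends to all sets by summing over components.

\paragraph{Chains and boxes.}
A divergence-free chain equals $\partial w$ for a unique finitely supported $w$, which vanishes outside any rectangle containing the chain. The isoperimetric inequality and the coarea formula give $\|w\|\le|\partial w|$. In particular, $\Gamma_k$ is $1$-Lipschitz. The function $H$ is subadditive and positively homogeneous in the pair $(S,w)$, and
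\begin{equation}\label{eq:shift}
H(S,v+w)=H(S+\partial v,w)-\ip\eps v .
\end{equation}
At scale $r$, the variable $F(S,Q)$ is $r$-Lipschitz in $\eps$.

A \emph{box} is a rectangle with integer corners, identified with its set of pixels. For dyadic $r$, an \emph{$r$-box} has both side lengths in $[r,2r]$. If $r\ge2$, halving the sides, with rounding, splits it into four $(r/2)$-boxes, its \emph{children}.

For $w\in\R^Q$, let $V_Q(w)$ be the sum of $|w_p-w_{p'}|$ over adjacent pixels of $Q$. Let $\|w\|_{\partial Q}$ be the sum, over the unit segments of $\partial Q$, of $|w|$ at the adjacent pixel of $Q$. Then $|\partial w|=V_Q(w)+\|w\|_{\partial Q}$. In this notation we identify a set with its indicator. A set $A\subset Q$ is \emph{simple} if $A$ and $Q\setminus A$ are nonempty and connected and $\|A\|_{\partial Q}\le\|Q\setminus A\|_{\partial Q}$.

\begin{lemma}\label{lem:simple}
(i) Every $w\in\R^Q$ can be written as $w=a+\sum_jc_j\1_{A_j}$, with $a$ constant, the $A_j$ simple, and $V_Q(w)=\sum_j|c_j|V_Q(A_j)$. If $w$ is integer valued, $a$ can be taken to be an integer.

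(ii) Let $A$ be a simple subset of an $r$-box $Q$, with $\|A\|_{\partial Q}>0$. Then $\partial\1_A=\gamma-I$, where $\gamma$ is a lattice path across $Q$ and $I$ is an arc of $\partial Q$, both from a point $x$ to a point $x'$. Moreover,
\[
\|A\|_{\partial Q}=|I|\le4\|x-x'\|_1\le4|\gamma|=4V_Q(A).
\]
\end{lemma}

\begin{proof}
(i) The coarea formula and a splitting into components reduce the claim to $w=\1_A$ with $A$ connected. Then $\1_A=1-\sum_j\1_{B_j}$, where the $B_j$ are the components of $Q\setminus A$, and the variations add up. Each $Q\setminus B_j$ is connected, so $B_j$ or its complement is simple.

(ii) The edges between $A$ and $Q\setminus A$ form a minimal cut of a planar graph, and hence a simple cycle of its dual. Both sets touch $\partial Q$, so the cycle passes through the outer face. This gives $\gamma$, and $I$ is a shortest arc of $\partial Q$ between its endpoints. If these lie on equal or adjacent sides, then $|I|=\|x-x'\|_1$. Otherwise $\|x-x'\|_1\ge r$ and $|I|\le4r$.
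\end{proof}

In a square $Q$, every simple set thus has $|\partial\1_A|\le5V_Q(A)$. By part (i),
\begin{equation}\label{eq:sob}
\min_{a\in\R}\|w-a\|\le5V_Q(w),\qquad \Gamma_k-k|\bar\eps|\le\Lambda_k\le5(\Gamma_k+k|\bar\eps|),
\end{equation}
where $\Lambda_k$ and $\bar\eps$ are computed from $\eps$ on $[0,k]^2$. So $\Lambda_k$ is $5$-Lipschitz, $\E\Lambda_k\lesssim\ell(k)$ and $1+\lambda_k\asymp\ell(k)$. Since $\lambda_\xi\le\lambda<\lambda_{2\xi}$, the first part of \eqref{eq:xi} follows.

\paragraph{Scale invariance.}
Tile $Q=[0,kr]^2$ by $r\times r$ squares $Q_i$. The block sums $\eps(Q_i)/r$ are independent standard Gaussian variables. Let $\Gamma_k'$ and $\Lambda_k'$ be the copies of $\Gamma_k$ and $\Lambda_k$ computed from them. If $\tilde w\in\R^Q$ is constant on each tile, then $\ip\eps{\tilde w}$, $V_Q(\tilde w)$ and $|\partial\tilde w|$ are all $r$ times their counterparts on the $k\times k$ grid. With the coarea formula, this gives
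\begin{equation}\label{eq:scale}
|\ip\eps{\tilde w}|\le\Gamma_k'\,|\partial\tilde w|,\qquad \ip{\eps-\bar\eps}{\tilde w}\le\Lambda_k'\,V_Q(\tilde w),
\end{equation}
and both bounds are attained.

Tiles of side $2$ give $\Lambda_{2k}\ge\Lambda'_k$. The fluctuations inside the tiles are unbounded and independent of $\Lambda_k'$, so $\p(\Lambda_k'\le\lambda_k<\Lambda_{2k})>0$. For $k\ge2$, the distribution function of $\Lambda_k$ is continuous and strictly increasing on $[0,\infty)$. Hence $\lambda_{2k}>\lambda_k$ for all $k\ge1$, which is the second part of \eqref{eq:xi}.

\subsection{Lower bound on the tension}\label{pf:lower}

\begin{lemma}\label{lem:island}
There are $c,C>0$ with the following property. If $r$ is dyadic, $k\ge1$ and $\tau_r\le c\,\ell(k)-C$, then with probability at least $9/10$ some $w$ supported in $[0,kr]^2$ satisfies
\[
\lambda|\partial w|-\ip\eps w<-2\|w\| .
\]
\end{lemma}

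\begin{proof}
Tile $[0,kr]^2$ by $r\times r$ squares. By \eqref{eq:dw} and concentration, with probability at least $9/10$,
\[
\Gamma_k'\ge c_1\ell(k)-C_1,\qquad F(S,Q)\le r\big(\tau_r+C_1\sqrt{\log(\mathrm ek)}\big)
\]
for all $8k^2$ pairs of a tile $Q$ and an oriented side $S$.

Choose $v=\pm\1_A$, with $A$ a nonempty union of tiles, such that $\ip\eps v=\Gamma_k'P$, where $P=|\partial v|$. The chain $\partial v$ is a sum of $P/r$ oriented sides $S_i$ of tiles $Q_i\subset A$. Put $w=v+\sum_iw(S_i,Q_i)$. Then $\|w\|\le2P$, and by \eqref{eq:shift},
\[
H(0,w)\le\sum_iF(S_i,Q_i)-\ip\eps v\le P\big(\tau_r+C_1\sqrt{\log(\mathrm ek)}-\Gamma_k'\big).
\]
For $c=c_1/2$ and $C$ large, this is less than $-4P$.
\end{proof}

We deduce the lower bound in Proposition~\ref{prp:tension}. On $[0,\xi]^2$, with probability at least $2/5$, both $\Lambda_\xi\le\lambda$ and $\xi|\bar\eps|\le2$. On that event, every $w$ supported in $[0,\xi]^2$ has $\ip\eps w\le\lambda|\partial w|+2\|w\|$. So the conclusion of Lemma~\ref{lem:island} fails for $k=\xi/r$, and
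\begin{equation}\label{eq:taulow}
\tau_r\ge c\,\ell(\xi/r)-C\qquad\text{for dyadic }r\le\xi .
\end{equation}

\subsection{Rigid boxes}

For the upper bound, we show that a large tension forces the noise to be fused on a square of side $2\xi$. The following property carries this information from one scale to the next.

\begin{definition}[Rigidity]
Let $0\le b\le\lambda$. A box $Q$ is \emph{$b$-rigid} for $f\in\R^Q$ if every simple $A\subset Q$ satisfies
\[
\lambda V_Q(A)-|f(A)|\ge b\,\|A\|_{\partial Q}.
\]
When $f$ is not specified, $f=\eps$.
\end{definition}

The set of such $f$ is symmetric and convex. A single pixel is always $\lambda$-rigid. Rigid boxes behave like pixels of a coarser grid with parameter $b$.

\begin{lemma}\label{lem:coarse}
Let a box $Q$ be tiled by boxes $Q_i$ that are $b$-rigid for $f$. For every $w\in\R^Q$ there is $\tilde w$, constant on each $Q_i$ and integer valued if $w$ is, such that
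\[
\lambda V_Q(w)-\ip fw\ge bV_Q(\tilde w)+b\|w-\tilde w\|_{\partial Q}-\ip f{\tilde w}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:simple}(i) on $Q_i$, and let $\tilde w$ equal the resulting constant $a_i$ there. Rigidity and the triangle inequality give
\[
\lambda V_{Q_i}(w)-\sum_{p\in Q_i}f_p(w_p-a_i)\ge b\|w-a_i\|_{\partial Q_i}.
\]
Sum over $i$. For adjacent pixels $p\in Q_i$ and $p'\in Q_j$ with $i\ne j$, use
$\lambda|w_p-w_{p'}|+b|w_p-a_i|+b|w_{p'}-a_j|\ge b|a_i-a_j|$.
\end{proof}

For an $r$-box $Q$, define the cost of its cheapest macroscopic cut by
\[
X(Q)=\frac1r\min\big\{\lambda V_Q(A)-|\eps(A)|:\ A\text{ simple},\ \|A\|_{\partial Q}\ge r/2\big\}.
\]
It is $2$-Lipschitz in $\eps$. For a single pixel we set $X(Q)=+\infty$. The next lemma passes rigidity from the children to the parent with no loss in $b$.

\begin{lemma}\label{lem:rec}
Let $Q$ be an $r$-box with $X(Q)\ge4b$, where $0\le b\le\lambda$. If $r\ge2$, assume also that its children $Q_i$ are $b$-rigid and that $\sum_i|\eps(Q_i)|\le br$. Then $Q$ is $b$-rigid.
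\end{lemma}

\begin{proof}
Let $A$ be simple, so that $\|A\|_{\partial Q}\le4r$. If $\|A\|_{\partial Q}\ge r/2$, the required inequality follows from $X(Q)\ge4b$. This covers all cases when $r=1$, because every pixel then touches $\partial Q$.

Otherwise, apply Lemma~\ref{lem:coarse} to the children and to $w=\pm\1_A$, with the sign for which $\ip\eps w=|\eps(A)|$. If $\tilde w=0$, we are done. If not, $J=\|\tilde w\|_\infty\ge1$. Each row and each column through a child on which $|\tilde w|=J$ contributes at least $2J$ to $|\partial\tilde w|$, so $|\partial\tilde w|\ge2rJ$. Therefore
\[
\lambda V_Q(A)-|\eps(A)|\ge b|\partial\tilde w|-b\|A\|_{\partial Q}-brJ\ge br/2\ge b\|A\|_{\partial Q}.\qedhere
\]
\end{proof}

Conversely, rigidity gives a lower bound on the tension at larger scales.

\begin{lemma}\label{lem:prop}
For each dyadic $k$ there is $C_k$ with the following property. If $r$ is dyadic, $C_k\le b\le\lambda$, and an $r\times r$ square is $b$-rigid with probability at least $1-1/(4k^2)$, then $\tau_{kr}\ge b-C_k$.
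\end{lemma}

\begin{proof}
Let $Q=[0,kr]^2$ and let $S$ be its bottom side. With probability at least $1/2$, all $k^2$ tiles are $b$-rigid and $\Gamma_k'\le4\E\Gamma_k$. On this event, Lemma~\ref{lem:coarse}, the triangle inequality along $\partial Q$ and \eqref{eq:scale} give, for every $w\in\R^Q$,
\[
H(S,w)\ge b|S+\partial\tilde w|-\Gamma_k'|\partial\tilde w| .
\]
The chain $S+\partial\tilde w$ is a unit flow between the endpoints of $S$, so its norm is at least $kr=|S|$. It follows that $|\partial\tilde w|\le2|S+\partial\tilde w|$. If $b\ge8\E\Gamma_k$, we conclude that $F(S,Q)/(kr)\ge b-8\E\Gamma_k$ with probability at least $1/2$. Since $F(S,Q)/(kr)$ is $1$-Lipschitz, its mean is at least $b-8\E\Gamma_k-C$.
\end{proof}

\subsection{Control of the cheapest cut}

If a box typically has a cheap cut, then copies of that cut can be joined into a cheap long line.

\begin{lemma}\label{lem:glue}
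There is an absolute $M_0$ such that, for all dyadic $M\ge M_0$, all dyadic $r$ and every $r$-box $Q$,
\[
\tau_{Mr}\le32\,(\E X(Q))^++C_M+\frac{80}r\,\Sigma,\qquad\text{where}\quad \Sigma=\sum_{\substack{t\le r/M\\ t\ \mathrm{dyadic}}}t\,\tau_t^+ .
\]
\end{lemma}

\begin{proof}
Suppose $r<M$. By Lemma~\ref{lem:simple}(ii), the sets in the definition of $X(Q)$ have $V_Q(A)\ge r/8$. Hence $\E X(Q)\ge\lambda/8-4r$, and the claim follows from $\tau_{Mr}\le\lambda$. From now on let $r\ge M\ge32$ and $s=r/M$.

\emph{Step 1: fixing the endpoints.}
Mark at most $8M$ lattice points of $\partial Q$, including the corners, with gaps at most $s$. Consider a set $A$ from the definition of $X(Q)$, together with a sign. By Lemma~\ref{lem:simple}(ii), there is an arc $I$ of $\partial Q$, from $x$ to $x'$, with $\|x-x'\|_1\ge r/8$ and
\[
H(I,\pm\1_A)=\lambda V_Q(A)\mp\eps(A).
\]
Choose marked points $z$ and $z'$ on the same sides as $x$ and $x'$, and within distance $s$ of them. The chain $I_0=[z,x]+I+[x',z']$ is an integer flow on $\partial Q$ from $z$ to $z'$. Its norm is less than the perimeter of $Q$, so it is one of the two arcs from $z$ to $z'$. There are thus at most $2(8M)^2$ possible chains $I_0$.

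For each of them, let $Y(I_0)$ be the minimum of $H(I,\pm\1_A)$ over the signed sets leading to it. These variables are $2r$-Lipschitz, and their minimum is $rX(Q)$. Hence some deterministic $I_0$ satisfies
\[
\E Y(I_0)\le r\,\E X(Q)+Cr\sqrt{\log M}.
\]

Fix this $I_0$, and take a signed set attaining $Y(I_0)$. Split $[z,x]$ into segments of distinct dyadic lengths $t\le s$, in decreasing order starting from $z$. There are at most $2s/t$ possible positions for the segment of length $t$. Treat $[x',z']$ in the same way, starting from $z'$. For each of these segments $S$, let $Q_S\subset Q$ be the square with side $S$. The expected sum of the costs $F(S,Q_S)$ is at most
\[
2\sum_{t\le s}t\big(\tau_t^++C\sqrt{\log(\mathrm es/t)}\big)\le2\Sigma+Cs .
\]
By subadditivity of $H$, the function $w_0=\pm\1_A+\sum_Sw(S,Q_S)$ is supported in $Q$ and satisfies
\begin{equation}\label{eq:fixed}
\|w_0\|\le4r,\qquad \E H(I_0,w_0)\le r(\E X(Q))^++Cr\sqrt{\log M}+2\Sigma .
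\end{equation}
By symmetry, such a function exists for every image of $(I_0,Q)$ under a lattice isometry.

\emph{Step 2: concatenation.}
We have $\|z'-z\|_1\ge r/8-2s\ge r/16$. After a lattice isometry, $z'-z=(d_1,d_2)$ with $r/32\le d_1\le2r$. Put $p_j=(2r+2jd_1,\,2r)$ for $0\le j\le J$, where $J$ is maximal such that the abscissa $a$ of $p_J$ is at most $Mr-2r$. Then $2J\le32M$ and $a>Mr-6r$.

Join $p_j$ to $p_{j+1}$ by a translate of $I_0$, followed by a translate of its reflection in the horizontal axis. Equip each copy with a function as in \eqref{eq:fixed}. Each of the corresponding boxes contains some $p_j$. These boxes therefore lie in $Q'=[0,Mr]^2$. They have bounded overlap, because consecutive $p_j$ are at least $r/16$ apart.

Complete the path by the straight segments $(0,0)\to(2r,0)\to p_0$ and $p_J\to(a,0)\to(Mr,0)$, whose total length is at most $12r$. Split them into at most $12M$ segments of length $s$ and at most one segment of each smaller dyadic length. Equip each such segment $S$ with $w(S,Q_S)$, for a square $Q_S\subset Q'$.

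Let $P$ be the resulting deterministic chain from $(0,0)$ to $(Mr,0)$, and let $w$ be the sum of all these functions. Then $\|w\|\le Cr\sqrt M$ and
\begin{equation}\label{eq:long}
\E H(P,w)\le32M\big(r(\E X(Q))^++Cr\sqrt{\log M}+2\Sigma\big)+16M\Sigma .
\end{equation}

Let $S'$ be the bottom side of $Q'$, and write $P-S'=\partial v$. Vertical segments through the points $p_j$ split $P-S'$ into $O(M)$ closed chains of norm $O(r)$, whose bounding rectangles have bounded overlap. So $v$ is deterministic, is supported in $Q'$, and has $\|v\|\le Cr\sqrt M$. For $M\ge M_0$ we get $\|v+w\|\le Mr$. Then $v+w$ is admissible in $F(S',Q')$, and \eqref{eq:shift} gives $Mr\,\tau_{Mr}\le\E H(P,w)$. Divide \eqref{eq:long} by $Mr$.
\end{proof}

\subsection{Upper bound on the tension}\label{pf:upper}

Fix once and for all a dyadic $M\ge M_0\vee(1280\cdot640^2)$, and put $b_r=\tau_{Mr}/320$.

\begin{proposition}\label{prp:rigid}
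There is an absolute $B>0$ such that the following holds. If $r$ is dyadic, $Mr\le\xi$ and $\tau_{Mr}\ge B$, then every $r$-box $Q$ satisfies
\[
\text{(a)}\quad\E X(Q)\ge5b_r,\qquad\qquad\text{(b)}\quad\p(Q\text{ is not }b_r\text{-rigid})\le\exp(-b_r^2/128).
\]
\end{proposition}

\begin{proof}
Since the tension is nonincreasing, the hypotheses also hold at all smaller scales. We may therefore assume (a) and (b) at all dyadic scales below $r$.

\emph{Proof of (a).} We first show that
\begin{equation}\label{eq:slow}
\tau_t\le640\,\tau_{M^2t}\qquad\text{for dyadic }t\le r/M .
\end{equation}
Note that $\lambda\ge\tau_t\ge B$. If $t\ge M$, use (b) at scale $t/M$ and Lemma~\ref{lem:prop} with $k=M^3$. For $B$ large, they give $\tau_{M^2t}\ge\tau_t/320-C\ge\tau_t/640$. If $t<M$, apply Lemma~\ref{lem:prop} to single pixels. It gives $\tau_{M^2t}\ge\tau_{M^3}\ge\lambda-C\ge\tau_t/640$.

Iterating \eqref{eq:slow} and using monotonicity, we find for $t=2^{-i}r/M$ that
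\[
\tau_t\le640^{\,2+i/(2\log_2M)}\,\tau_{Mr}\le640^2\,(3/2)^i\,\tau_{Mr}.
\]
The last term in Lemma~\ref{lem:glue} is thus at most $(80/M)\cdot4\cdot640^2\,\tau_{Mr}\le\tau_{Mr}/4$. For $B$ large, also $C_M\le\tau_{Mr}/4$. Hence $\E X(Q)\ge\tau_{Mr}/64=5b_r$.

\emph{Proof of (b).} Subdivide $Q$ repeatedly into children. At scale $t=2^{-j}r\ge1$ there are $4^j$ boxes. Call such a box $Q'$ \emph{bad} if $X(Q')<4b_t$, or if $t\ge2$ and one of its children $Q''$ has $|\eps(Q'')|>b_tt/4$. By (a) at scale $t$ and Gaussian tail bounds, $Q'$ is bad with probability at most $9\exp(-b_t^2/32)$.

Since $b_{t/2}\ge b_t$, Lemma~\ref{lem:rec} shows that $Q$ is $b_r$-rigid if no box is bad. We have $b_t\ge b_r$, and \eqref{eq:taulow} gives $b_t\ge cj^{3/4}-C$. The probability that some box is bad is therefore at most
\begin{equation}\label{eq:sum}
\exp(-b_r^2/64)\sum_{j\ge0}C\,4^j\exp(-cj^{3/2})\le C\exp(-b_r^2/64).
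\end{equation}
For $B$ large, this is at most $\exp(-b_r^2/128)$.
\end{proof}

The series in \eqref{eq:sum} converges because the exponent $3/4$ in \eqref{eq:dw} exceeds $1/2$. In this way the lower bound on the tension controls the rare defects at small scales.

\begin{proof}[Proof of the upper bound in Proposition~\ref{prp:tension}]
If $r<M$, then $\tau_r\le\lambda\lesssim\ell(\xi)\lesssim\ell(\xi/r)$. Let $M\le r\le\xi$, and suppose that $\tau_r\ge B'\ell(\xi/r)$ for a large absolute $B'\ge B$.

Tile $Q=[0,2\xi]^2$ by $k^2$ squares of side $r/M$, where $k=2M\xi/r$. Put $b=\tau_r/320$, so that $b\ge cB'\ell(k)$. By Proposition~\ref{prp:rigid}, all tiles are $b$-rigid with probability at least $1-k^2\exp(-b^2/128)\ge9/10$. By \eqref{eq:and}, the same holds for $f=\eps-\bar\eps$, where $\bar\eps$ is the average over $Q$. By Markov's inequality, $\Lambda_k'\le b$ with probability at least $9/10$.

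On both events, Lemma~\ref{lem:coarse} and \eqref{eq:scale} give, for every $w\in\R^Q$,
\[
\lambda V_Q(w)-\ip fw\ge(b-\Lambda_k')V_Q(\tilde w)\ge0 .
\]
Thus $\p(\Lambda_{2\xi}\le\lambda)\ge4/5$, and $\lambda_{2\xi}\le\lambda$. This contradicts the definition of $\xi$.
\end{proof}

\subsection{Control of the null risk}\label{pf:null}

Say that $f$ is \emph{fused} on a box $Q$ if $\ip{f-\bar f}w\le\lambda V_Q(w)$ for all $w\in\R^Q$, where $\bar f$ is the average of $f$ over $Q$. By duality, this means that $f-\bar f\in K_Q$, the analogue of $K$ for the grid $Q$.

\begin{lemma}\label{lem:fuse}
There are absolute $k_0,c_0>0$ such that the following holds. Let $r\le\xi/k_0$ be dyadic, let $Q$ be an $r$-box, and let $\theta\in\R^Q$ satisfy $\|\theta\|\le c_0\ell(\xi/r)$. Then $\theta+\eps$ is fused on $Q$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
For $k_0$ large, \eqref{eq:taulow} shows that Proposition~\ref{prp:rigid} applies and that $b_r\gtrsim\ell(\xi/r)$. If $Q$ is rigid for $\eps-\bar\eps$, then $\eps$ is fused, by Lemma~\ref{lem:simple}(i). By \eqref{eq:and}, $\eps$ thus fails to be fused with probability at most $\exp(-b_r^2/128)$.

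The likelihood ratio of $\theta+\eps$ with respect to $\eps$ has second moment $\exp(\|\theta\|^2)$. By the Cauchy--Schwarz inequality, $\theta+\eps$ fails to be fused with probability at most $\exp(\|\theta\|^2/2-b_r^2/256)$. This is at most $1/2$ for $c_0$ small and $k_0$ large.
\end{proof}

\begin{lemma}\label{lem:tile}
Let $\Omega$ be tiled by $J$ boxes. Suppose that on each of them $\theta^*$ has mean zero and $y$ is fused with probability at least $1/2$. Then $\E\|\hat\theta_\lambda\|^2\le3J$.
\end{lemma}

\begin{proof}
The set $K$ contains the product of the sets $K_Q$, so $\|\hat\theta_\lambda\|^2\le\sum_Q\dist^2(y|_Q,K_Q)$. Each summand equals $|Q|\bar y^2+\dist^2(y|_Q-\bar y,K_Q)$. The first term has mean $1$. The distance in the second term is $1$-Lipschitz and has median $0$, so its square has mean at most $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:null}]
If $\xi<k_0$, then $\Delta_\lambda^2\le n\lesssim n/\xi^2$. Otherwise, let $r_0$ be the largest dyadic number not exceeding $N\wedge(\xi/k_0)$. Then $\Omega$ can be tiled by at most $n/r_0^2\lesssim1+n/\xi^2$ boxes that are $r_0$-boxes. Lemmas~\ref{lem:fuse} and~\ref{lem:tile} give the upper bound.

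Since $K$ is orthogonal to the constants, $\Delta_\lambda^2\ge1$. Since $\tau_\xi\le C$, Lemma~\ref{lem:island} applies with $r=\xi$ and an absolute $k$. If $N<k\xi$, there is nothing more to prove. Otherwise $\Omega$ contains at least $n/(2k\xi)^2$ disjoint squares of side $k\xi$. Let $u=\eps-\Pi_K\eps$. With probability at least $9/10$, any given square supports a unit vector $w$ with
\[
\ip uw\ge\ip\eps w-\lambda\|Dw\|_1>2 .
\]
Summing over the squares gives $\E\|u\|^2\gtrsim n/\xi^2$.

Finally, if $\lambda\ge\lambda_N$, then Lemma~\ref{lem:tile} with $J=1$ gives $\Delta_\lambda^2\le3$. Hence $\xi\gtrsim N$.
\end{proof}

\subsection{Construction of the corrector}\label{pf:corr}

We prove Proposition~\ref{prp:corr}. We cut the level lines of $\bar\theta$ into pieces and deform each piece, at a scale determined by the local density of level lines.

\emph{Step 1: level lines.}
The edges of the grid correspond to the interior unit segments of $\Omega$. Let $H_\Omega\le H$ be defined like $H$, but with the norm of the chain taken over interior segments only. Let $\omega$ be the restriction of $\partial\bar\theta$ to the interior segments outside $T$. For $h\in\R^n$,
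\[
\lambda\big\|\big(D(\bar\theta+h)\big)_{T^c}\big\|_1-\ip\eps h\le H_\Omega(\omega,h).
\]
On $[0,\ell(\xi)]$ we have $x\le x\ell(\xi^2x)\lesssim\psi_\xi(x)$. Hence
\begin{equation}\label{eq:budget}
|\omega|+\sum_e|\omega_e|\,\ell(\xi^2|\omega_e|)+\lambda|T|\lesssim\Psi_\xi(\bar\theta).
\end{equation}

The chain $\omega$ is divergence free except on $\partial\Omega$ and at endpoints of segments of $T$. By flow decomposition, $\omega=\sum_ic_i\gamma_i$, with $c_i>0$ and $\sum_{i:\,e\in\gamma_i}c_i=|\omega_e|$ for every $e$. Each $\gamma_i$ is a simple loop, or a simple path between two of these exceptional points. Choose a starting point on each loop.

For a lattice point $x\in\Omega$, put $\mu(x)=\sum_{e\ni x}|\omega_e|$, and regard $\mu$ as a measure. Let $B(x,R)$ be the open $\ell_\infty$ ball. Define
\[
R(x)=\max\{R\in[0,\xi\wedge N]:\mu(B(x,R))\le1\},\qquad \nu(x)=1\vee\lfloor R(x)/100\rfloor .
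\]
The function $R$ is $1$-Lipschitz for the $\ell_\infty$ distance.

Call $\gamma_i$ \emph{short} if $|\gamma_i|<\nu(x)$, where $x$ is its starting point. Cut every other $\gamma_i$ greedily: from the current point $x$ take $\nu(x)$ steps, and append an incomplete last part to the preceding one. By the Lipschitz property, a part starting at $x$ has length between $\nu(x)$ and $3\nu(x)$.

We call these parts and the short paths \emph{pieces}. Each piece $\pi$ has a starting point $x_\pi$ and inherits a weight $c_\pi$, so that $\omega=\sum_\pi c_\pi\pi$. Its \emph{mass} is $m_\pi=c_\pi|\pi|$. The masses sum to $|\omega|$, and
\begin{equation}\label{eq:mass}
\sum_{\pi\subset B(x,R(x))}m_\pi\le1\qquad\text{for every }x .
\end{equation}

\emph{Step 2: deforming a piece.}
Write $x=x_\pi$. We define a function $w_\pi$ supported in $\Omega$, in four cases.
\begin{enumerate}
\item[(a)] \emph{The piece is short, and is a loop or has both ends on $\partial\Omega$.} In the second case, its ends lie on equal or adjacent sides, since $|\pi|<N/100$. They are joined by an arc $I$ of $\partial\Omega$ with $|I|\le|\pi|$. For a loop put $I=0$. Define $w_\pi$ by $\partial w_\pi=I-\pi$. Then $H_\Omega(\pi,w_\pi)=-\ip\eps{w_\pi}$ has mean zero.

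\item[(b)] \emph{The piece is short and not of type (a).} Put $w_\pi=0$. One end $z$ of $\pi$ is an endpoint of a segment of $T$, and $\pi\subset B(z,R(z))$. By \eqref{eq:mass}, the total weighted cost of these pieces is at most $2\lambda|T|$.

\item[(c)] \emph{The piece is not short, and $\nu(x)=1$.} Put $w_\pi=0$. Its cost is $\lambda|\pi|\lesssim\ell(\xi)|\pi|$.

\item[(d)] \emph{The piece is not short, and $\nu(x)\ge2$.} Join its ends by a path $P$ made of one horizontal and one vertical leg. Split each leg into segments $S$ of distinct dyadic lengths. These lengths are at most $3\nu(x)\le(\xi\wedge N)/2$, so each $S$ is a side of a square $Q_S\subset\Omega$. Put $w_\pi=v+\sum_Sw(S,Q_S)$, where $\partial v=P-\pi$. By \eqref{eq:shift} and Proposition~\ref{prp:tension},
\[
\E H_\Omega(\pi,w_\pi)\le2\sum_{\substack{t\le3\nu(x)\\ t\ \mathrm{dyadic}}}t\,\tau_t^+\lesssim|\pi|\,\ell\big(\xi/\nu(x)\big).
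\]
\end{enumerate}
Set $h=\sum_\pi c_\pi w_\pi$.

\emph{Step 3: the norm of $h$.}
Only pieces of types (a) and (d) contribute. For them $\|w_\pi\|\le3|\pi|$, and both $\pi$ and the support of $w_\pi$ lie within distance $R(x_\pi)/10$ of $x_\pi$. Suppose that the supports of $w_\pi$ and $w_{\pi'}$ meet. The Lipschitz property then gives $R(x_{\pi'})\le\frac{11}9R(x_\pi)$, and so $\pi'\subset B(x_\pi,R(x_\pi))$. By \eqref{eq:mass},
\[
\|h\|^2\le9\sum_\pi m_\pi\sum_{\pi'\subset B(x_\pi,R(x_\pi))}m_{\pi'}\le9|\omega|\lesssim\Psi_\xi(\bar\theta).
\]

\emph{Step 4: the expected cost.}
Along a piece of type (c) or (d), we have $1\vee R\asymp\nu(x_\pi)$. Subadditivity of $H_\Omega$ therefore gives
\begin{equation}\label{eq:cost}
\E H_\Omega(\omega,h)\le2\lambda|T|+C\sum_x\mu(x)\,\ell\Big(\frac\xi{1\vee R(x)}\Big).
\end{equation}

We bound the sum by a weak-type maximal argument. Fix $1\le t\le\xi\wedge N$, and let $Z_t=\{x:\mu(x)>1/(18t^2)\}$. If $R(x)<t$, then $B(x,t)$ has mass greater than $1$. It contains at most $9t^2$ lattice points, so $\mu(B(x,t)\cap Z_t)>1/2$. Summing over such $x$ shows that there are at most $18t^2\mu(Z_t)$ of them. Those outside $Z_t$ thus have total mass at most $\mu(Z_t)$, and
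\[
\mu\{R<t\}\le2\mu(Z_t).
\]

Let $R'(x)$ be $(18\mu(x))^{-1/2}$ truncated to $[1,\xi\wedge N]$. We have shown that $\mu\{1\vee R<t\}\le2\mu\{R'<t\}$ for all $t$. The sum in \eqref{eq:cost} is therefore at most $2\sum_x\mu(x)\ell(\xi/R'(x))$. For $\mu(x)>0$,
\[
\ell\Big(\frac\xi{R'(x)}\Big)\lesssim\ell\Big(\xi^2\Big(\mu(x)\vee\frac1n\Big)\Big)\lesssim\ell\big(\xi^2\mu(x)\big)+\frac1{n\mu(x)} .
\]
There are at most $4n$ lattice points, and each $\mu(x)$ is a sum of at most four terms $|\omega_e|$. Hence the sum in \eqref{eq:cost} is at most a constant times $1+\sum_e|\omega_e|\ell(\xi^2|\omega_e|)$. Together with \eqref{eq:budget}, this completes the proof. \qed

\subsection{Optimality of the oracle inequality}\label{pf:opt}

Write $\mathcal R(\theta^*)=\E\|\hat\theta_\lambda-\theta^*\|^2$, so that $\mathcal R(0)=\Delta_\lambda^2$. We first construct arrays of bumps that the denoiser erases.

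\begin{lemma}\label{lem:bumps}
There is an absolute $k_1$ with the following property. Let $r$ be dyadic with $2\le r\le N\wedge(\xi/k_1)$, let $1\le q\le n/(4r^2)$ be an integer, and let $0<\beta\le c_0\ell(\xi/r)$. Then there is $\theta$ with
\[
\|\theta\|_\infty\lesssim\beta/r,\qquad\|D\theta\|_\infty\lesssim\beta/r^2,\qquad\|D\theta\|_0\le3qr^2,\qquad \mathcal R(\theta)\vee\mathcal R(0)\gtrsim q\beta^2 .
\]
\end{lemma}

\begin{proof}
Take $k_1\ge k_0$, and start from the tiling by $r_0$-boxes in Subsection~\ref{pf:null}. Subdivide it $J=\log_2(r_0/r)$ times. This gives at least $n/(4r^2)$ boxes of scale $r$. Select the first $q$ of them in depth-first order. The rest of $\Omega$ is tiled by at most three boxes from each of the $J$ generations, together with some of the original $r_0$-boxes.

In each selected box, place on an $r\times r$ square the function
\[
\sin\big(2\pi(i-\tfrac12)/r\big)\,\sin\big(\pi(j-\tfrac12)/r\big),\qquad1\le i,j\le r,
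\]
normalized to have Euclidean norm one. It has mean zero. Let $\phi$ be the sum of these $q$ functions. Then $\theta=\beta\phi$ has the first three properties, and $\|\theta\|^2=q\beta^2$.

Put $\beta_0=c_0\ell(\xi/r)$. Lemmas~\ref{lem:fuse} and~\ref{lem:tile} and Proposition~\ref{prp:null} give
\[
\E\dist^2(\beta_0\phi+\eps,K)\le3q+9J+C\Delta_\lambda^2\le q\beta_0^2/4+C\Delta_\lambda^2 .
\]
The last step holds for $k_1$ large, because $J\le\log_2(\xi/r)$ while $\beta_0^2\gtrsim\log^{3/2}(\xi/r)$. The map $\beta\mapsto(\E\dist^2(\beta\phi+\eps,K))^{1/2}$ is convex and equals $\Delta_\lambda$ at $0$. So, at $\theta^*=\theta$,
\[
(\E\|\hat\theta_\lambda\|^2)^{1/2}\le\|\theta\|/2+C\Delta_\lambda .
\]
The triangle inequality yields $\mathcal R(\theta)^{1/2}+C\mathcal R(0)^{1/2}\ge\|\theta\|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
For the upper bound, apply Theorem~\ref{thm:main} with $\bar\theta=\theta^*$, or with the constant given by \eqref{eq:sob}, for which $\|\bar\theta-\theta^*\|\le5sa$.

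For the lower bound, note that $0\in\Theta(a,s)$ and $\mathcal R(0)\gtrsim1+n/\xi^2$. Put $t=\xi^2(a\wedge1)$. If $t$ is bounded by an absolute constant, then $s\psi_\xi(a)\lesssim n/\xi^2$, and we are done. So assume that $t$ is large, and put $b=\ell(t)$. Considering $a\le1$, $1<a\le b$ and $a>b$ in turn shows that $\psi_\xi(a)\lesssim ab\wedge b^2$.

Choose a dyadic $r\ge2$ with $8r^2\le s$ and $r^2\asymp s\wedge(1\vee b/a)$. Then $\xi^2/r^2\gtrsim t/\ell(t)$, so $\xi/r\ge k_1$ and $\ell(\xi/r)\gtrsim b$. Since $s\le2n$, Lemma~\ref{lem:bumps} applies with $q=\lfloor s/(8r^2)\rfloor$ and $\beta=c(b\wedge ar^2)$. For $c$ small, the resulting $\theta$ lies in $\Theta(a,s)$, and
\[
q\beta^2\asymp s\Big(\frac{b^2}{r^2}\wedge a^2r^2\Big).
\]
This is of order $sb^2$ if $b/a\le1$, of order $sab$ if $1\le b/a\le s$, and of order $s^2a^2$ if $b/a\ge s$. In each case it is at least a constant times $s\psi_\xi(a)\wedge s^2a^2$.
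\end{proof}

\subsection{Estimation rates for H\"older, Sobolev and piecewise H\"older functions}\label{pf:app}

\begin{proof}[Proof of Proposition~\ref{prp:holder}]
Put $b=\ell(\xi/\xi_*)\wedge(N/\xi_*)^{\alpha+1}$ and $t=\xi_*b^{1/(\alpha+1)}\in[1,N]$. Condition \eqref{eq:holder} reads
\[
|\theta_i-\theta_j|\le\frac bt\Big(\frac{\|i-j\|_\infty}t\Big)^\alpha ,
\]
and the claim is that the maximal risk $\mathcal R$ is of order $n/\xi^2+nb^2/t^2$.

\emph{Upper bound.} If $t=N$, apply Theorem~\ref{thm:main} with the constant $\bar\theta=\min_j\theta_j^*$, which is within $b/t$ of $\theta^*$ at every vertex. Otherwise $b=\ell(\xi/\xi_*)$. Put $a=b/t^2$ and
\begin{equation}\label{eq:infconv}
\bar\theta_i=\min_j\big(\theta_j^*+a\|i-j\|_\infty\big).
\end{equation}
Since $|\theta_i^*-\theta_j^*|\le b/t+a\|i-j\|_\infty$, we have $\|\bar\theta-\theta^*\|_\infty\le b/t$. Also $\|D\bar\theta\|_\infty\le a\le\xi_*^{-2}$, because $\alpha\le1$. Thus $\Psi_\xi(\bar\theta)\lesssim nab=nb^2/t^2$, and Theorem~\ref{thm:main} applies.

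\emph{Lower bound.} If $\xi/\xi_*$ or $N$ is bounded by an absolute constant, the risk at $0$ suffices. Otherwise choose a dyadic $r\asymp t$ with $2\le r\le N/2$. Then $\xi/r\gtrsim(\xi/\xi_*)/\ell(\xi/\xi_*)$, so $\xi/r\ge k_1$ and $\ell(\xi/r)\gtrsim b$. Apply Lemma~\ref{lem:bumps} with $q=\lfloor n/(4r^2)\rfloor$ and $\beta=cb$. The resulting signal satisfies
\[
|\theta_i-\theta_j|\lesssim\frac\beta r\Big(1\wedge\frac{\|i-j\|_\infty}r\Big),
\]
so it belongs to $\mathcal H(\alpha,L)$ for $c$ small. Finally, $q\beta^2\asymp nb^2/t^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:other}]
By \eqref{eq:xi}, $\xi(\lambda_r)=r$.

(i) We have $\psi_r(x)\le C_pr^{-2}\big(1+(r^2x)^p\big)$, so $\Psi_r(\theta^*)\le C_pna$. Apply Theorem~\ref{thm:main} with $\bar\theta=\theta^*$.

(ii) Define $\bar\theta$ by \eqref{eq:infconv} with $a=\xi_*^{-2}$, taking the minimum over the component of $i$ only. Then $\|\bar\theta-\theta^*\|_\infty\le1/\xi_*$, and $|(D\bar\theta)_e|\le\xi_*^{-2}$ on every edge that was not deleted. Each deleted edge contributes at most $\ell(r)^2\lesssim\log^{3/2}n$ to $\Psi_r(\bar\theta)$. Hence $\Psi_r(\bar\theta)\lesssim n/\xi_*^2+\beta N\log^{3/2}n$, and Theorem~\ref{thm:main} gives the claim.
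\end{proof}

\end{document}
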